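# Factorization of in-medium parton propagation at finite $N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jet in a QCD plasma can be treated as a classical cascade only if the partons leaving a branching soon propagate independently. This property has been derived for a large number of colors. We prove it for every $N_c\ge2$, for any number of quarks and gluons with arbitrary energy fractions and initial state. The proof covers the harmonic, Gyulassy–Wang and hard-thermal-loop interactions in the multiple-scattering regime. The error is $O(t_{\rm br}/L)$, where $t_{\rm br}$ is the branching time and $L$ the medium length, and this order is attained. We also identify the entire correction of this order as a sum of two-body terms. Including them reduces the error to $O((t_{\rm br}/L)^{3/2-\epsilon})$.

## 1. Introduction

Jets produced in nuclear collisions at RHIC and the LHC radiate as they cross the quark-gluon plasma. A single emission is described by the BDMPS-Z theory [1]. To iterate it, one needs the daughters to lose their mutual color correlation quickly. This is expressed by the factorization of their four-point function into two momentum-broadening probabilities,
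$$S^{(4)}=\mathcal P\,\mathcal P+O(t_{\rm br}/L),\tag{1}$$
on which the treatment of multiple branchings in the review by Mehtar-Tani, Milhano and Tywoniuk [2] rests.

Equation (1) is due to Blaizot, Dominguez, Iancu and Mehtar-Tani [3]. They derived it at large $N_c$, using the harmonic approximation, and expected it to hold for any $N_c$. The non-factorizable term at large $N_c$ was studied further in Refs. [4], and its path integrals have now been evaluated in the harmonic approximation for all channels [5].

At finite $N_c$, Isaksen and Tywoniuk derived the color evolution [6] and solved the problem numerically for $\gamma\to q\bar q$ [7]. They found that the deviation from the factorized result levels off at late times, and regarded this as conflicting with Ref. [3]. A numerical solution for all channels with realistic interactions appeared recently [8], and Lindblad formulations are given in Refs. [9]. To our knowledge, no bound of the form (1) has been established at finite $N_c$.

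Here we obtain:

- Eq. (1) at finite $N_c$ and for $n$ partons, with the exact quantum transverse motion and with Coulomb tails included;
- the complete correction of order $t_{\rm br}/L$, with a bound on the remainder;
- a corresponding bound for the differential splitting spectrum.

The methods come from the theory of diffusions. We adapt Nash's argument [10], which has known versions for kinetic equations [11], and Davies' exponential weights [12]. Time integrals are estimated in the manner of Kipnis and Varadhan [13], through the forward–backward decomposition of Lyons and Zheng [14] and an inequality of Ricard and Xu [15].

Section 2 specifies the medium and Sec. 3 states the result. Section 4 shows how fast a parton pair spreads, and Sec. 5 uses this to complete the proof. The splitting spectrum is discussed in Sec. 6.

## 2. Partons in the medium

> *We fix the class of media and write the propagation as a stochastic Schrödinger equation.*

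### 2.1. The medium and its scales

The background field is Gaussian, local in light-cone time $t$, and homogeneous for $0<t<L$. A dipole of size $r$ with Casimir $C_R$ is attenuated by $e^{-C_R\sigma(r)t}$, so that $\sigma=\Gamma_2/2$ in the notation of Ref. [2]. We assume
$$\sigma(r)=\int_{[0,\infty)}\nu(d\lambda)\,\frac{1-e^{-\lambda r^2}}{\lambda},\qquad \nu\ge0 .\tag{2}$$
Thus $\sigma$ increases with $r$, while $\sigma/r^2$ does not.

A point mass at $\lambda=0$ gives the harmonic form $\sigma=\hat q r^2/4$. The kernels $(q^2+m_D^2)^{-2}$ and $[q^2(q^2+m_D^2)]^{-1}$ of Refs. [16] also lead to Eq. (2), since they are Laplace transforms in $q^2$ of the positive functions $ue^{-um_D^2}$ and $(1-e^{-um_D^2})/m_D^2$.

For two partons with light-cone energies $E_1,E_2$, put $z_i=E_i/(E_1+E_2)$ and $\omega=E_1E_2/(E_1+E_2)$. The branching scales are defined by
$$t_{\rm br}=\omega r_{\rm br}^2=1/\sigma(r_{\rm br}),\qquad k_{\rm br}=1/r_{\rm br}.\tag{3}$$
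In the harmonic case $t_{\rm br}=2\sqrt{\omega/\hat q}$. Our second assumption is that the interaction is no harder than Coulomb scattering:
$$\sigma(r)\le K\,\sigma(r_{\rm br})\,\frac{r^2}{r_{\rm br}^2}\ln\frac{e\,r_{\rm br}}{r},\qquad r\le r_{\rm br}.\tag{4}$$
The harmonic form has $K=1$. For both screened kernels, $\sigma$ is comparable to a multiple of $r^2\ln(e/m_Dr)$ when $m_Dr\le1$. They therefore satisfy Eq. (4) with a universal $K$ throughout the multiple-scattering regime $k_{\rm br}\ge m_D$.

Fix $0<\epsilon<1/2$. Constants denoted by $C$, or implied by $\lesssim$, depend only on $N_c$, $K$ and $\epsilon$.

### 2.2. Propagation

Consider $n$ quarks, antiquarks or gluons with generators $\mathbf T_i^a$, Casimirs $C_i$ and Hamiltonian $H=\sum_i\boldsymbol p_i^2/2E_i$. Expand the field in real modes $\Psi=(\psi_\kappa)$ with
$$|\Psi(\boldsymbol x)-\Psi(\boldsymbol y)|^2=2\sigma(\boldsymbol x-\boldsymbol y),\qquad \Psi(0)=0 .$$
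The first relation shows that $\sqrt\sigma$ is subadditive. The second removes a global color rotation. This has no effect on *invariant* operators, those commuting with $\sum_i\mathbf T_i^a$, and all our observables are invariant.

With $\alpha=(a,\kappa)$, $\Lambda_\alpha=\sum_i\mathbf T_i^a\psi_\kappa(\boldsymbol x_i)$ and independent Brownian motions $B_\alpha$, the unitary propagator obeys the Itô equation
$$dU=\Big(-iH\,dt-\tfrac12\sum_\alpha\Lambda_\alpha^2\,dt+i\sum_\alpha\Lambda_\alpha\,dB_\alpha\Big)U .$$
A Heisenberg operator $X(t)=U^\dagger XU$ then satisfies
$$dX(t)=\big(i[H,X]+\mathcal DX\big)(t)\,dt-i\sum_\alpha[\Lambda_\alpha,X](t)\,dB_\alpha,\qquad \mathcal DX=-\tfrac12\sum_\alpha[\Lambda_\alpha,[\Lambda_\alpha,X]].\tag{5}$$
We write $\mathbb E$ for the medium average and $\Phi_t(X)=\mathbb EX(t)$. Density matrices obey $\partial_t\rho=-i[H,\rho]+\mathcal D\rho$. On invariant operators $\mathcal D$ depends only on $\sigma$, and does so linearly. As usual, identities involving unbounded operators are read on smooth wave packets, and the resulting bounds extend by continuity.

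Let $W=\exp(i\sum_i\boldsymbol s_i\cdot\boldsymbol p_i)$ and $\tau_{ij}=\mathbf T_i\cdot\mathbf T_j$. Since $W$ translates $\boldsymbol x_i$ by $\boldsymbol s_i$,
$$\mathcal DW=\Big(-\Gamma+\sum_{i<j}Y_{ij}\Big)W,\qquad \Gamma=\sum_iC_i\,\sigma(\boldsymbol s_i),\qquad Y_{ij}=\tau_{ij}\,w_{ij}(\boldsymbol x_i-\boldsymbol x_j),\tag{6}$$
$$w_{ij}(\boldsymbol r)=\sigma(\boldsymbol r)+\sigma(\boldsymbol r+\boldsymbol s_i-\boldsymbol s_j)-\sigma(\boldsymbol r+\boldsymbol s_i)-\sigma(\boldsymbol r-\boldsymbol s_j).\tag{7}$$
Up to sign, $w_{ij}$ is the scalar product of two increments of $\Psi$. Hence $|w_{ij}|\le2\sqrt{\sigma(\boldsymbol s_i)\sigma(\boldsymbol s_j)}$ and $\|\sum_{i<j} Y_{ij}\|\le(n-1)\Gamma$, where $\|\cdot\|$ is the operator norm.

Also, $[\mathbf T_i^a+\mathbf T_j^a,\tau_{ij}]=0$ and $\sum_a[\mathbf T_i^a,[\mathbf T_i^a,\tau_{ij}]]=N_c\tau_{ij}$. For any function $h$ of the positions, this gives
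$$\mathcal D(\tau_{ij}h)=-N_c\,\sigma(\boldsymbol x_i-\boldsymbol x_j)\,\tau_{ij}h .\tag{8}$$

## 3. Factorization and its leading correction

> *We state the result and isolate the two-body estimate from which it follows.*

The $2n$-point function, Fourier transformed in the final momenta and summed over final colors, is the operator
$$S^{(2n)}=\Phi_L(W).\tag{9}$$
Its expectation value in the initial state is the characteristic function of the $n$ final momenta. Independent broadening corresponds to $S^{(2n)}=e^{-L\Gamma}W$.

Let $t_{ij}$ and $r_{ij}$ be the scales (3) of the pair $ij$.

**Theorem.** *Assume Eq. (2). For every pair, assume Eq. (4), $L\ge2t_{ij}$ and $|\boldsymbol s_i|,|\boldsymbol s_j|\le r_{ij}$. Then*
$$\big\|S^{(2n)}-e^{-L\Gamma}W\big\|\lesssim n\sum_{i<j}\Big[\Gamma t_{ij}\,e^{-L\Gamma/2}+\Big(\frac{t_{ij}}L\Big)^{3/2-\epsilon}\Big]\lesssim n\sum_{i<j}\frac{t_{ij}}L .\tag{10}$$
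*The two-body operators*
$$G_{ij}=\lim_{t\to\infty}\int_0^t du\,\Phi_u(Y_{ij})\tag{11}$$
*exist as norm limits, satisfy $\|G_{ij}\|\lesssim\Gamma t_{ij}$, and give the leading correction:*
$$\Big\|S^{(2n)}-e^{-L\Gamma}\Big(1+\sum_{i<j}G_{ij}\Big)W\Big\|\lesssim n\sum_{i<j}\Big(\frac{t_{ij}}L\Big)^{3/2-\epsilon}.\tag{12}$$

Being norm bounds, these hold for all initial states, including states entangled in color and position. The condition on $\boldsymbol s_i$ means that momenta are resolved no more finely than $k_{\rm br}$. For $L\gg t_{\rm br}$ this scale is far below the width of the broadened distribution.

In the harmonic case,
$$G_{ij}=-\tfrac12\hat q\;\boldsymbol s_i\cdot\boldsymbol s_j\,\Theta_{ij},\qquad \Theta_{ij}=\int_0^\infty dt\,\Phi_t(\tau_{ij}).\tag{13}$$
The correction is thus a single correlated momentum kick per pair, whose strength is the time-integrated color correlation.

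This also shows that the order in Eq. (10) cannot be improved. We have $\Phi_t(\Theta_{12})-\Theta_{12}=-\int_0^tdu\,\Phi_u(\tau_{12})$, which is nonzero for small $t$, so $\Theta_{12}\ne0$. By scaling, $\|\Theta_{12}\|=c\,t_{\rm br}$, where $c>0$ depends only on $z_1$, $N_c$ and the species. Take $n=2$, $\boldsymbol s_1=\boldsymbol s_2$ and $L\Gamma=1$. By Eq. (12), the left side of Eq. (10) is then asymptotic to $2c\,t_{\rm br}/[e(C_1+C_2)L]$.

The difficulty at finite $N_c$ is visible in Eqs. (6) and (8): the medium destroys color correlations, but also keeps recreating them. Heuristically, a correlation at separation $r$ lives for a time $1/\hat qr^2$, and $r^2$ grows like $t^3$, so the late contributions should be summable. We now formulate this precisely.

Since $U$ is a tensor product of one-parton propagators, the observables of one pair evolve independently of the other partons. For invariant observables of the relative motion, the center of mass also drops out of $\Phi_t$. We may therefore take
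$$H=\boldsymbol p^2/2\omega,\qquad \Lambda_\alpha=\mathbf T_1^a\psi_\kappa(z_2\boldsymbol r)+\mathbf T_2^a\psi_\kappa(-z_1\boldsymbol r).$$
Use units $\omega=t_{\rm br}=r_{\rm br}=1$ and drop the pair indices. Define
$$w_0=\sqrt{\sigma(\boldsymbol s_1)\sigma(\boldsymbol s_2)},\qquad J(t_1,t_2)=\int_{t_1}^{t_2}dt\,Y(t).$$
The average $\mathbb EJ^2=\iint_{t<t'}\Phi_t\big(\{Y,\Phi_{t'-t}(Y)\}\big)$ involves only this reduced problem. We shall prove that
$$\big\|\mathbb E\,J(t_1,t_2)^2\big\|^{1/2}\lesssim w_0\,(t_2-t_1)^{1/2}\,T^{-3/2+\epsilon},\qquad 1\le T\le t_1\le t_2\le2T.\tag{14}$$

## 4. Spreading of a parton pair

> *Whatever its initial state, a pair spreads over a phase-space volume of order $T^4$ in a time $T$. Its constituents are then unlikely to be found close together.*

For random operators put $\|X\|_\beta=(\mathbb E\,{\rm Tr}|X|^\beta)^{1/\beta}$. The norm of a positive invariant operator can be computed on invariant states $\rho_0=\xi\xi^\dagger$, with $\xi=\sqrt{\rho_0}$. Equation (14) is thus a bound on $\|J\xi\|_2$. We write ${\rm Tr}_c$ for the color trace and $d$ for the color dimension of the pair.

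### 4.1. Soft and hard scatterings

Write $\sigma(\boldsymbol r)=\nu_0r^2+\int\mu(d\boldsymbol q)(1-\cos\boldsymbol q\cdot\boldsymbol r)$, with $\nu_0=\nu(\{0\})$ and $\mu\ge0$ isotropic. Let $\sigma_h$ be the part with $q>Q$ and $\sigma_s=\sigma-\sigma_h$, where
$$Q^2=A\,T\ln(eT).$$
The angular average of $1-\cos\boldsymbol q\cdot\boldsymbol r$ is comparable to $\min(q^2r^2,1)$. For a large enough constant $A\ge1$, Eq. (4) at $r=1/Q$ therefore gives
$$\mu(q>Q)\le\frac1{1200\,T},\qquad \sigma_h\le\frac1{600\,T},\qquad \nu_0+\int_{q\le Q}\mu(d\boldsymbol q)\,q^2\lesssim\frac{Q^2}T .\tag{15}$$

The hard part of $\mathcal D$ is
$$\mathcal D_h\rho=\int_{q>Q}\mu(d\boldsymbol q)\sum_a\Big(\Lambda\rho\Lambda^\dagger-\tfrac12\{\Lambda^\dagger\Lambda,\rho\}\Big),\qquad \Lambda=\mathbf T_1^ae^{iz_2\boldsymbol q\cdot\boldsymbol r}+\mathbf T_2^ae^{-iz_1\boldsymbol q\cdot\boldsymbol r}.$$
For $\rho\ge0$ we have $X\rho X'^\dagger+X'\rho X^\dagger\le X\rho X^\dagger+X'\rho X'^\dagger$. We also have $\rho\le d\,\mathbb 1\otimes{\rm Tr}_c\rho$, because $d^{-1}\mathbb 1\otimes{\rm Tr}_c\rho$ is an average of $d^2$ unitary conjugates of $\rho$, one of which is $\rho$ itself. Applying both inequalities term by term gives
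$$\mathcal D_h\rho\le C\int_{q>Q}\mu(d\boldsymbol q)\sum_{\zeta\in\{0,\pm1,z_2,-z_1\}}e^{i\zeta\boldsymbol q\cdot\boldsymbol r}\Big(\frac{\mathbb 1}{d}\otimes{\rm Tr}_c\rho\Big)e^{-i\zeta\boldsymbol q\cdot\boldsymbol r}\equiv\gamma\,\mathcal N\rho .\tag{16}$$
Here $\gamma\lesssim1/T$, and the trace-preserving map $\mathcal N$ is the average of a *kick*: a momentum shift together with a Haar-random unitary on the color space.

Consider the column $\Xi=(U\xi,\,UJ\xi)$. The block matrix $\tilde\rho=\mathbb E\,\Xi\Xi^\dagger\ge0$ obeys the master equation with an added term $N\tilde\rho+\tilde\rho N^\dagger$. For $t>t_1$, $N$ has $Y$ as its only nonzero block, at lower left, and before $t_1$ it vanishes. This term preserves positivity. By Duhamel's formula and Eq. (16), replacing $\mathcal D_h$ by $\gamma\mathcal N$ can only increase $\tilde\rho$.

The modified evolution is $e^{\gamma t}$ times the soft evolution interrupted by kicks at rate $\gamma$. Since $e^{2\gamma T}\lesssim1$, it suffices to bound $\|J\xi\|_2$, or any $\|XU\xi\|_2$ with $X$ invariant, for this *kicked evolution*. The bound must be uniform in the times and momenta of the kicks, which we now hold fixed. Their color unitaries are counted as part of the noise.

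### 4.2. A color inequality

Between kicks, the purity $y={\rm Tr}\rho^2$ obeys $\dot y=-2\mathcal E$, where
$$\mathcal E=\int d^2r\,d^2\bar r\;e\big(\rho(\boldsymbol r,\bar{\boldsymbol r})\big),\qquad e(O)=\tfrac12\sum_\alpha\big|\Lambda_\alpha(\boldsymbol r)O-O\Lambda_\alpha(\bar{\boldsymbol r})\big|^2 .$$
The $\Lambda_\alpha$ are now built from $\sigma_s$, and $|O|^2={\rm Tr}_cO^\dagger O$.

If the two representations are equivalent, let $\Pi$ exchange the two color indices, and let $O_\perp$ be the part of $O$ orthogonal to $\Pi$. Otherwise put $O_\perp=O$. We claim that, for invariant $O$ and $\boldsymbol s=\boldsymbol r-\bar{\boldsymbol r}$,
$$e(O)\gtrsim\sigma_s(\boldsymbol s)\,|O_\perp|^2 .\tag{17}$$

Let $\Psi_1,\dots,\Psi_4$ be the values of $\Psi$ at $z_2\boldsymbol r,\,-z_1\boldsymbol r,\,z_2\bar{\boldsymbol r},\,-z_1\bar{\boldsymbol r}$. Put
$$X_1=\mathbf T_1O,\qquad X_2=\mathbf T_2O,\qquad X_3=-O\mathbf T_1,\qquad X_4=-O\mathbf T_2 ,$$
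and regard these as real vectors, with the adjoint index summed in scalar products. Invariance means $\sum_AX_A=0$.

Introduce the three channels $X_{1B}=X_1+X_B$ and $\Psi_{1B}=2(\Psi_1+\Psi_B)-\sum_A\Psi_A$, for $B=2,3,4$. Then $\sum_A\Psi_AX_A=\frac12\sum_B\Psi_{1B}X_{1B}$. The relations $|X_1|^2=|X_3|^2=C_1|O|^2$ and $|X_2|^2=|X_4|^2=C_2|O|^2$ imply that $X_{13}$ is orthogonal to $X_{12}$ and $X_{14}$. They also give
$$X_{12}\cdot X_{14}=(C_1-C_2)|O|^2,\qquad \sum_B|X_{1B}|^2=2(C_1+C_2)|O|^2 .$$
Consequently
$$8e(O)=\sum_B|\Psi_{1B}|^2|X_{1B}|^2+2(C_1-C_2)\,\Psi_{12}\cdot\Psi_{14}\,|O|^2 .\tag{18}$$
The parallelogram law and subadditivity of $\sqrt{\sigma_s}$ give
$$\begin{aligned}|\Psi_{12}|^2+|\Psi_{14}|^2&=4\sigma_s(z_2\boldsymbol s)+4\sigma_s(z_1\boldsymbol s)\ge2\sigma_s(\boldsymbol s),\\ |\Psi_{13}|^2+|\Psi_{14}|^2&=4\sigma_s(\boldsymbol r)+4\sigma_s(\bar{\boldsymbol r})\ge2\sigma_s(\boldsymbol s).\end{aligned}\tag{19}$$

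Suppose first that $C_1=C_2$. There are two cases.

- If $|\Psi_{14}|^2\ge\sigma_s(\boldsymbol s)$, then $8e\ge\sigma_s(\boldsymbol s)|X_{14}|^2$. The equation $X_{14}=0$ says $\mathbf T_1O=O\mathbf T_2$ and $\mathbf T_2O=O\mathbf T_1$. By Schur's lemma it forces $O_\perp=0$.
- Otherwise Eq. (19) gives $8e\ge\sigma_s(\boldsymbol s)(|X_{12}|^2+|X_{13}|^2)$. The equation $X_{13}=0$ forces $O\propto\mathbb 1$, and then $X_{12}=0$ forces $O=0$.

In each case we have a fixed quadratic form on a finite-dimensional space, so Eq. (17) follows.

The remaining possibility is a gluon with a quark or antiquark. Take $|O|=1$. The Casimirs occurring in the three channels give $|X_{12}|^2,|X_{14}|^2\ge C_F$ and $|X_{13}|^2\le N_c$. Hence $|X_{12}|^2+|X_{14}|^2\ge2C_F+N_c$. The Gram matrix of $X_{12},X_{14}$ has bounded trace, and its determinant is at least
$$C_F(C_F+N_c)-(N_c-C_F)^2=\tfrac12(N_c^2-3)>0 .$$
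Equation (17) now follows from the first line of Eq. (19).

### 4.3. Loss of purity

We show that, for any normalized invariant initial state, the kicked evolution satisfies
$$\|\rho(t)\|\lesssim T^{-4},\qquad T\le t\le2T.\tag{20}$$
Let $f={\rm Tr}_c\rho$. The inequality $\rho\le d\,\mathbb 1\otimes f$ gives $y\le d\|f\|_2^2$. Consider a time window of length $1\le\ell\le T$, and define $R$ by $\sigma(R)=1/\ell$. Then $R^2\le1/\ell$. Split the kernel of $f$ into $f_{\rm in}$, where $s\le R/17$, and the remainder $f_{\rm out}$.

In the outer region $\sigma(s)\ge1/(289\ell)$, so $\sigma_s(s)\ge1/(600\ell)$ by Eq. (15). For inequivalent representations, Eq. (17) gives $\|f_{\rm out}\|_2^2\lesssim\ell\mathcal E$ directly. For equivalent ones, of dimension $D\ge2$, we have $f={\rm Tr}_c\rho_\perp+f'/D$ with $f'={\rm Tr}_c(\Pi\rho)$. Both $f\pm f'$ are positive operators, so $\|f'\|_2\le\|f\|_2$. In either case,
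$$\|f_{\rm out}\|_2^2\le C\ell\mathcal E+\tfrac12\|f\|_2^2 .\tag{21}$$

For the inner region, Fourier transform in $(\boldsymbol r+\bar{\boldsymbol r})/2$. The resulting $\hat f(\boldsymbol q,\boldsymbol s)$ is the expectation value of a unitary operator, so $|\hat f|\le1$. Cauchy–Schwarz for the form $e$, together with $e(\mathbb 1)\lesssim\sigma(s)$, gives
$$(\partial_t+\boldsymbol q\cdot\nabla_{\boldsymbol s})\hat f=\sqrt{\sigma(s)}\,F,\qquad \int d^2q\,d^2s\,|F|^2\lesssim\mathcal E .\tag{22}$$
Kicks change only the phase of $\hat f$.

Along a characteristic $\boldsymbol s=\boldsymbol s_0+\boldsymbol qt$, let $I$ and $I'\subset I$ be the time intervals within the window on which $s\le R$ and $s\le R/17$, respectively. The characteristics for which $I$ is the whole window have measure $(\pi R^2)^2/\ell^2\lesssim\ell^{-4}$. On these we use $|\hat f|\le1$.

On any other characteristic with $I'\neq\emptyset$, we have $|I'|\le2R/(17q)$ and $|I|\ge16R/(17q)$. Since $\int_I\sigma\,dt\le1$, Eq. (22) gives $|\hat f(t)|^2\le2|\hat f(t')|^2+2\int_I|F|^2$ for $t,t'\in I$. Integrate over $t\in I'$ and average over $t'\in I$. Summing over all characteristics,
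$$\int dt\,\|f_{\rm in}\|_2^2\le\tfrac14\int dt\,\|f\|_2^2+C\ell\int dt\,\mathcal E+C\ell^{-3}.\tag{23}$$

Equations (21) and (23) bound $\int dt\,y$ by $C\ell\int dt\,\mathcal E+C\ell^{-3}$. The purity never increases, including at kicks, so
$$y(t+\ell)\le C\,[y(t)-y(t+\ell)]+C\ell^{-4}.\tag{24}$$
Thus $y(t+\ell)\le\theta y(t)+\ell^{-4}$ with a fixed $\theta<1$. Choose an integer $M$ with $\theta^M\le1/32$ and use $M$ consecutive windows. This gives $y(2u)\le y(u)/32+Cu^{-4}$ for $M\le u\le T$. Together with $y\le1$, it implies $y(T/2)\lesssim T^{-4}$.

The evolution up to $T/2$ therefore maps trace norm to Hilbert–Schmidt norm with bound $CT^{-2}$. The adjoint of the evolution from $T/2$ to $t$ is of the same type, with $H\to-H$. By duality, that second stage maps Hilbert–Schmidt norm to operator norm with bound $CT^{-2}$. Composing the two proves Eq. (20).

### 4.4. From phase space to position space

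Let $\boldsymbol k(t)$ be the accumulated kick momentum. For $|\boldsymbol a|\le1/Q$ and $0\le t'\le t\le2T$,
$$\big\|e^{\boldsymbol a\cdot(\boldsymbol p-\boldsymbol k(t))}U(t,t')\xi\big\|_2\lesssim\big\|e^{\boldsymbol a\cdot(\boldsymbol p-\boldsymbol k(t'))}\xi\big\|_2 .\tag{25}$$
To see this, write Eq. (6) for the soft part in symmetric form:
$$W^{-1/2}(\mathcal D_sW)W^{-1/2}=-\sum_iC_i\sigma_s(\boldsymbol s_i)-\tau\Big[2\nu_0\,\boldsymbol s_1\cdot\boldsymbol s_2+4\int_{q\le Q}\mu(d\boldsymbol q)\cos(\boldsymbol q\cdot\boldsymbol r)\sin\frac{\boldsymbol q\cdot\boldsymbol s_1}2\sin\frac{\boldsymbol q\cdot\boldsymbol s_2}2\Big].$$
At $\boldsymbol s_1=-2iz_2\boldsymbol a$ and $\boldsymbol s_2=2iz_1\boldsymbol a$ we have $W=e^{2\boldsymbol a\cdot\boldsymbol p}$. By Eq. (15) the right side has norm $\lesssim1/T$, and Grönwall's inequality gives Eq. (25).

Let $P_m(t)$, $m\in\mathbb Z^2$, project on the momentum square of side $Q$ centered at $Qm+\boldsymbol k(t)$. Choosing $\boldsymbol a$ along $m-l$ yields
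$$\|P_m(t)U(t,t')P_l(t')\xi\|_2\lesssim e^{-|m-l|}\,\|P_l(t')\xi\|_2 .\tag{26}$$
The same bound holds if we insert, at an intermediate time, a function of $\boldsymbol r$ that is analytic and bounded for $|{\rm Im}\,\boldsymbol r|\le1$. Indeed, conjugation by $e^{\boldsymbol a\cdot\boldsymbol p}$ only shifts its argument by $-i\boldsymbol a$.

Put $\xi_l=P_l(0)\xi$. Fix $\beta>2$ so close to $2$ that
$$\delta\equiv(Q^2T^{-4})^{1/\beta}\quad\text{satisfies}\quad \delta\ln^2(eT)\lesssim T^{-3/2+\epsilon}.$$
We need three estimates.

First, let $Z(\boldsymbol r)$ be a color-matrix function independent of $U(t_2,t)$. Then
$$\|Z\,U(t_2,t)^\dagger P_m(t_2)\|_\beta^\beta\lesssim Q^2\int d^2r\;\mathbb E|Z(\boldsymbol r)|^\beta .\tag{27}$$
For the projector $P=U^\dagger P_m(t_2)U$, Jensen's inequality gives ${\rm Tr}(PZ^\dagger ZP)^{\beta/2}\le{\rm Tr}\,P(Z^\dagger Z)^{\beta/2}$. Equation (26) and Cauchy–Schwarz give $\mathbb EP\lesssim\sum_le^{-|m-l|}P_l(t)$. Each $P_l$ has diagonal $Q^2/(2\pi)^2$ in position space, which proves Eq. (27).

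Second, let $X$ depend only on the noise after $t_1$, with $T\le t_1\le t_2\le2T$. Then
$$\|XU(t_2)\xi_l\|_2\lesssim T^{-4/\beta}\,\sup_m\|XP_m(t_2)\|_\beta\;\|\xi_l\|_2 .\tag{28}$$
Normalize $\xi_l$, and let $\rho(t_1)$ be the averaged state evolved from it. Put $\varrho_m=P_mU(t_2,t_1)\rho(t_1)U(t_2,t_1)^\dagger P_m$. Equation (20) gives $\|\varrho_m\|\lesssim T^{-4}$, and Eq. (26) gives $\|\varrho_m\|_1\lesssim e^{-2|m-l|}$. By Hölder's inequality,
$$\|XP_mU(t_2)\xi_l\|_2^2\le\|XP_m\|_\beta^2\,\|\varrho_m\|_{\beta/(\beta-2)}\lesssim\|XP_m\|_\beta^2\;T^{-8/\beta}e^{-2(1-2/\beta)|m-l|}.$$
Summing the square roots over $m$ proves Eq. (28).

Third, the cells can be recombined. For any random operator $X$,
$$\|P_mX\xi_l\|_2\lesssim\min\big(\delta,\,Te^{-|m-l|}\big)\|\xi_l\|_2\ \ \text{for all }m,l\quad\Longrightarrow\quad\|X\xi\|_2\lesssim T^{-3/2+\epsilon}\|\xi\|_2 .\tag{29}$$
This is Young's convolution inequality on $\mathbb Z^2$, since $\sum_m\min(\delta,Te^{-|m|})\lesssim\delta\ln^2(eT)$.

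Now take $g=e^{-r^2/4}$. Equations (26)–(28) verify the hypothesis of Eq. (29) for $X=gU(T)$. By Sec. 4.1, the true evolution therefore obeys
$$\|\Phi_t(g^2)\|^{1/2}\lesssim(1+t)^{-3/2+\epsilon},\qquad t\ge0 .\tag{30}$$

## 5. Color decoherence

> *Small separations contribute little to the integrated color correlation because they are rare. At large separations the correlation fluctuates rapidly and averages out.*

### 5.1. Small separations

Split Eq. (2) into $\sigma_<$, with $\lambda\le1$, and $\sigma_>$. Split $w=w_<+w_>$ accordingly. Since $\sigma(1)=1$, we have $\int\nu(d\lambda)/(1+\lambda)\lesssim1$, $\sigma_<\lesssim r^2$ and $|\boldsymbol s_1||\boldsymbol s_2|\le w_0$.

The function $w$ is a second difference. The component $\lambda$ therefore contributes at most $Cw_0\sup(1+\lambda r'^2)e^{-\lambda r'^2}$, with the supremum over $|\boldsymbol r'-\boldsymbol r|\le2$. It follows that
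$$|w_<|\lesssim w_0\int_{\lambda\le1}\nu(d\lambda)\,e^{-\lambda r^2/2}\le w_0\,\frac{\sigma_<(r)}{r^2},\qquad |w_>|\lesssim w_0e^{-r^2/2}.$$
For $w_>$ this argument is used at $r\ge10$. At $r\le10$ we use the bound below Eq. (7), applied to $\sigma_>$.

Define $w_{\rm far}=(1-e^{-r^2})w_<$ and $w_{\rm near}=w-w_{\rm far}$. Then
$$|w_{\rm near}|\lesssim w_0\,g^2,\qquad |w_{\rm far}|\lesssim w_0\,(1-e^{-r^2})\,\sigma_</r^2 .\tag{31}$$
Moreover, $w_{\rm far}$ is analytic and $O(w_0)$ for $|{\rm Im}\,\boldsymbol r|\le1$. Split $Y$ and $J$ in the same way, and put $\ell=t_2-t_1$.

We can write $Y_{\rm near}=g\tilde Yg$ with $\|\tilde Y\|\lesssim w_0$. For normalized $\xi$ and the true evolution, three applications of Eq. (30) give
$$\begin{aligned}\|J_{\rm near}\xi\|_2^2&\lesssim w_0\iint_{t<t'}\|gU(t',t)Y_{\rm near}U(t)\xi\|_2\,\|gU(t')\xi\|_2\\&\lesssim w_0^2\,T^{-3+2\epsilon}\iint_{t<t'}(1+t'-t)^{-3/2+\epsilon}\lesssim w_0^2\,\ell\,T^{-3+2\epsilon}.\end{aligned}$$

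### 5.2. Large separations

For $J_{\rm far}$ we use the kicked evolution. Define
$$Z_\alpha=\frac{w_{\rm far}}{2N_c\sigma_s}\,[\Lambda_\alpha,\tau].$$
Equation (8) gives $\sum_\alpha[\Lambda_\alpha,Z_\alpha]=Y_{\rm far}$.

For $0<\lambda\le1$, the Fourier modes $q\le\sqrt\lambda$ of $(1-e^{-\lambda r^2})/\lambda$ are soft, and they alone contribute $\gtrsim\min(r^2,1/\lambda)$. Hence $\sigma_s\gtrsim\sigma_<$, and Eq. (31) yields
$$\sum_\alpha|Z_\alpha(\boldsymbol r)|^2\lesssim\frac{w_{\rm far}^2}{\sigma_s}\lesssim\frac{w_0^2}{1+r^2}.\tag{32}$$

Partition $[t_1,t_2]$ at times $u_k$ with spacing $\Delta$. Put $Z^{(k)}=\sum_\alpha Z_\alpha\,[B_\alpha(u_{k+1})-B_\alpha(u_k)]$. This is Gaussian at each $\boldsymbol r$. Since $\beta>2$, Eq. (32) gives $\int d^2r\,\mathbb E|Z^{(k)}|^\beta\lesssim(w_0^2\Delta)^{\beta/2}$.

By Eq. (5), the quadratic covariation of $Z_\alpha(t)$ with $B_\alpha$, summed over $\alpha$, is $-iJ_{\rm far}$. The finitely many kicks do not contribute to it. Thus
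$$J_{\rm far}=i\lim_{\Delta\to0}\big[U(t_2)^\dagger M_{\rm b}U(t_2)-M_{\rm f}\big],\tag{33}$$
$$M_{\rm f}=\sum_kU(u_k)^\dagger Z^{(k)}U(u_k),\qquad M_{\rm b}=\sum_kU(t_2,u_{k+1})Z^{(k)}U(t_2,u_{k+1})^\dagger .$$

The terms of $M_{\rm f}\xi_l$ are orthogonal on average. Applying Eqs. (27) and (28) to each of them gives $\|M_{\rm f}\xi_l\|_2\lesssim w_0\sqrt\ell\,\delta\,\|\xi_l\|_2$.

The $k$th term of $M_{\rm b}$ has zero mean given the noise after $u_{k+1}$. These terms are therefore martingale differences in reversed time. We use the inequality of Ricard and Xu [15]: operator-valued martingale differences $D_k$ satisfy
$$\Big\|\sum_kD_k\Big\|_\beta^2\le(\beta-1)\sum_k\|D_k\|_\beta^2,\qquad 2\le\beta<\infty .\tag{34}$$
With Eq. (27) this gives $\|M_{\rm b}P_m(t_2)\|_\beta\lesssim w_0\sqrt\ell\,Q^{2/\beta}$. Equation (28) then gives $\|M_{\rm b}U(t_2)\xi_l\|_2\lesssim w_0\sqrt\ell\,\delta\,\|\xi_l\|_2$.

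By Fatou's lemma the same bound holds for $\|J_{\rm far}\xi_l\|_2$. In addition, Eq. (26) with $Y_{\rm far}$ inserted gives
$$\|P_m(t_2)U(t_2)J_{\rm far}\xi_l\|_2\lesssim w_0\,\ell\,e^{-|m-l|}\|\xi_l\|_2 .$$
Equation (29) therefore applies to $X=U(t_2)J_{\rm far}/(w_0\sqrt\ell)$. Together with Secs. 4.1 and 5.1, this proves Eq. (14).

### 5.3. From pairs to $n$ partons

We may assume $\Gamma>0$. Put $V(t)=e^{-(L-t)\Gamma}W(t)$. By Eqs. (5) and (6), $dV$ equals $\sum_{i<j}Y_{ij}(t)V(t)\,dt$ plus a martingale increment. Hence
$$S^{(2n)}-e^{-L\Gamma}W=\sum_{i<j}\int_0^Ldt\;\mathbb E\big[Y_{ij}(t)V(t)\big].\tag{35}$$
Treat each pair in its own units, in which $w_0\lesssim\min(1,\Gamma)$. On a window $[t_1,t_2]$, integrate by parts. The martingale term has zero mean because $J(t_1,t)$ depends only on earlier noise, so
$$\int_{t_1}^{t_2}dt\,\mathbb E[YV]=\mathbb E\big[J(t_1,t_2)V(t_2)\big]-\int_{t_1}^{t_2}dt\;\mathbb E\Big[J(t_1,t)\sum_{i'<j'}Y_{i'j'}(t)V(t)\Big].\tag{36}$$
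Let $\eta=\sup_{t_1\le t\le t_2}\|\mathbb EJ(t_1,t)^2\|^{1/2}$. We use $\|\mathbb E[JX]\|\le\|\mathbb EJ^2\|^{1/2}\|\mathbb EX^\dagger X\|^{1/2}$ and $\|\sum Y_{i'j'}\|\le(n-1)\Gamma$. The norm of Eq. (36) is then at most $n\,\eta\,e^{-(L-t_2)\Gamma}$.

Cover $[0,L/2]$ by $[0,1]$ and successive dyadic windows. On each, $\eta\lesssim w_0\,t_2^{-1+\epsilon}$, trivially for the first window and by Eq. (14) for the others. Their total contribution is $\lesssim n\Gamma e^{-L\Gamma/2}$.

Divide $[L/2,L]$ into $\lceil L\Gamma/2\rceil$ equal windows. Their length is at most $1/\Gamma$, so $\eta\lesssim w_0\Gamma^{-1/2}L^{-3/2+\epsilon}\lesssim L^{-3/2+\epsilon}$. The factors $e^{-(L-t_2)\Gamma}$ have a bounded sum, so these windows contribute $\lesssim nL^{-3/2+\epsilon}$. This proves Eq. (10).

The dyadic bounds also show that the limit (11) exists. They give $\|G\|\lesssim w_0$, and show that the part of $G$ beyond $L/2$ is $O(w_0L^{-1+\epsilon})$.

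To prove Eq. (12), repeat the integration by parts on $[0,L/2]$ with $V(t)-V(0)$ in place of $V(t)$ on the left of Eq. (36). Unitarity of $W$ gives
$$\big\|\mathbb E\,(W(t)-W)^\dagger(W(t)-W)\big\|\le2\|\Phi_t(W)-W\|\le2n\Gamma t .$$
Both terms on the right are now $\lesssim n\,\eta\,\sqrt{\Gamma t_2}\,e^{-L\Gamma/2}$. The dyadic sum still converges, since $\epsilon<1/2$, and gives $n\Gamma^{3/2}e^{-L\Gamma/2}\lesssim nL^{-3/2}$.

The subtracted term is $e^{-L\Gamma}\int_0^{L/2}dt\,\Phi_t(Y)\,W$. It differs from $e^{-L\Gamma}GW$ by $O(\Gamma e^{-L\Gamma}L^{-1+\epsilon})=O(L^{-2+\epsilon})$. Adding the contribution of $[L/2,L]$ proves Eq. (12). ∎

## 6. Consequences for medium-induced branching

> *A splitting can be written as a positive source of parton pairs, to which the theorem applies directly.*

### 6.1. The spectrum

Consider a parent with Casimir $C_0$ and color dimension $d_0$, and let $\iota$ be the isometry given by the color vertex. We observe $z$ and the relative momentum $\boldsymbol k$. A direct calculation gives $\frac12\sum_\alpha\Lambda_\alpha^2\,\iota=v\,\iota$, where
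$$v=\tfrac12\big[(C_1+C_2-C_0)\sigma(r)+(C_0+C_1-C_2)\sigma(z_2r)+(C_0+C_2-C_1)\sigma(z_1r)\big]$$
is the usual three-body potential.

Let $\boldsymbol{\mathcal V}(\boldsymbol k)=i\boldsymbol k/2\omega$ be the splitting vertex. The BDMPS-Z equations [1,8] for the time-integrated three- and four-point functions read
$$\partial_t\boldsymbol\chi=-(iH+v)\boldsymbol\chi+\boldsymbol{\mathcal V},\qquad \partial_t\rho=-i[H,\rho]+\mathcal D\rho+\big(|\boldsymbol{\mathcal V}\rangle\langle\boldsymbol\chi|+|\boldsymbol\chi\rangle\langle\boldsymbol{\mathcal V}|\big)\frac{\iota\iota^\dagger}{d_0},\tag{37}$$
with vanishing initial data and transverse indices contracted. With $P(z)$ the Altarelli–Parisi function, the spectrum is $\alpha_sP(z)/2\pi^2$ times
$$\langle\boldsymbol k|{\rm Tr}_c\rho(L)|\boldsymbol k\rangle-2\,{\rm Re}\,\frac{\boldsymbol k\cdot\boldsymbol\chi(\boldsymbol k,L)}{k^2}+\frac1{k^2}.$$

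The source in Eq. (37) is not a density matrix, but it can be traded for one by separating off the no-jump term, as in the quantum-trajectory method [17]. Put $\rho_\chi=|\boldsymbol\chi\rangle\langle\boldsymbol\chi|\,\iota\iota^\dagger/d_0$. Then $\mathcal D\rho_\chi=\Sigma-\{v,\rho_\chi\}$, with $\Sigma=\sum_\alpha\Lambda_\alpha\rho_\chi\Lambda_\alpha\ge0$. The difference $\rho-\rho_\chi$ therefore obeys the master equation with source $\Sigma$. Writing $\Phi^*$ for the evolution of density matrices, we obtain exactly
$$\frac{dI}{dz\,d^2k}=\frac{\alpha_sP(z)}{2\pi^2}\Big[\Big|\boldsymbol\chi(\boldsymbol k,L)-\frac{\boldsymbol k}{k^2}\Big|^2+\int_0^Ldt\,\langle\boldsymbol k|{\rm Tr}_c\,\Phi^*_{L-t}\Sigma(t)|\boldsymbol k\rangle\Big].\tag{38}$$
The second term describes pairs created at the rate $\mathcal R(t)=4\alpha_sP(z)\int d^2r\,v\,|\boldsymbol\chi|^2$.

Now replace $\Phi^*$ by independent broadening for all pairs created after a time $t_0>0$. Let $\Delta I(\boldsymbol s)$ be the Fourier transform in $\boldsymbol k$ of the resulting error. We apply the first bound in Eq. (10), with $\boldsymbol s_1=z_2\boldsymbol s$ and $\boldsymbol s_2=-z_1\boldsymbol s$, when $L-t\ge2t_{\rm br}$. For later $t$ we use the trivial bound $2$. The integral of these bounds over $L-t$ is $O(t_{\rm br})$, so
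$$|\Delta I(\boldsymbol s)|\lesssim t_{\rm br}\sup_{t_0\le t\le L}\mathcal R(t),\qquad s\le r_{\rm br}.\tag{39}$$

In the harmonic case write $v=\hat q_{\rm eff}r^2/4$ and $\Omega^2=-i\hat q_{\rm eff}/2\omega$. Then $\boldsymbol\chi=(i\boldsymbol r/2\pi r^2)\exp[\frac i2\omega\Omega\cot(\Omega t)\,r^2]$, and
$$\mathcal R(t)=\frac{\alpha_sP(z)\,\hat q_{\rm eff}}{4\pi\omega\,{\rm Im}[\Omega\cot\Omega t]}\;\xrightarrow{t\to\infty}\;\frac{\alpha_sP(z)}{2\pi}\sqrt{\frac{\hat q_{\rm eff}}\omega},\tag{40}$$
which is the BDMPS-Z rate. At small $t$, $\mathcal R\simeq3\alpha_sP/(2\pi t)$. This is the logarithm of hard vacuum-like radiation, and is the reason for introducing $t_0$. Each of these early pairs separately obeys Eq. (10).

With $t_0=t_{\rm br}$, the error (39) thus stays bounded while the yield grows linearly with $L$. Our separation of the spectrum differs from that of Ref. [7]. It nevertheless shows that a remainder which levels off at late times, as observed there, is compatible with factorization.

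### 6.2. Scope

The bounds are uniform in the energy fractions and the initial state. We have not evaluated their constants, and do not claim uniformity as $N_c\to\infty$. They concern a static medium with $t_{\rm br}\ll L$, and do not exclude the sizable non-factorizable terms reported for harder splittings [5,7]. Emissions with overlapping formation times [18] are a separate, radiative correction that is not treated here.

Within this domain, the independent propagation assumed in cascade descriptions holds at $N_c=3$. For any fixed number of partons, its leading violation is given by the two-body operators (11).

## References

1. R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B 483 (1997) 291; B. G. Zakharov, JETP Lett. 63 (1996) 952.
2. Y. Mehtar-Tani, J. G. Milhano and K. Tywoniuk, arXiv:1302.2579.
3. J.-P. Blaizot, F. Dominguez, E. Iancu and Y. Mehtar-Tani, JHEP 01 (2013) 143, arXiv:1209.4585.
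4. L. Apolinário, N. Armesto, J. G. Milhano and C. A. Salgado, arXiv:1407.0599; F. Domínguez, J. G. Milhano, C. A. Salgado, K. Tywoniuk and V. Vila, arXiv:1907.03653.
5. C. Andres and F. Dominguez, arXiv:2603.27846.
6. J. H. Isaksen and K. Tywoniuk, arXiv:2107.02542.
7. J. H. Isaksen and K. Tywoniuk, arXiv:2303.12119.
8. M. Leitão, J. G. Milhano and A. Soto-Ontoso, arXiv:2606.26039.
9. J. Barata, J.-P. Blaizot and Y. Mehtar-Tani, arXiv:2305.10476; F. Arleo, P. Benzoni, P. Caucal and P. B. Gossiaux, arXiv:2606.07744.
10. J. Nash, Amer. J. Math. 80 (1958) 931.
11. A. Pascucci and S. Polidoro, J. Math. Anal. Appl. 282 (2003) 396; C. Henderson, G. Lucertini and W. Wang, arXiv:2407.08785.
12. E. B. Davies, Amer. J. Math. 109 (1987) 319.
13. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. 104 (1986) 1.
14. T. J. Lyons and W. Zheng, Astérisque 157–158 (1988) 249.
15. É. Ricard and Q. Xu, Ann. Probab. 44 (2016) 867, arXiv:1405.0431.
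16. M. Gyulassy and X.-N. Wang, Nucl. Phys. B 420 (1994) 583; P. Aurenche, F. Gelis and H. Zaraket, JHEP 05 (2002) 043.
17. J. Dalibard, Y. Castin and K. Mølmer, Phys. Rev. Lett. 68 (1992) 580.
18. P. Arnold and S. Iqbal, JHEP 04 (2015) 070, arXiv:1501.04964.
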